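# Absolute continuity for all Gibbs measures at once in transversal families of iterated function systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bárány, Simon, Solomyak and Śpiewak proved that, in a transversal family of $C^{2+\delta}$ iterated function systems on the line, a Hölder family of Hölder Gibbs measures has absolutely continuous projection at almost every parameter where entropy exceeds the Lyapunov exponent. We show that a single null set of parameters works for all Gibbs measures simultaneously, and indeed for all ergodic measures of finite excess entropy. We need only $C^{1+\delta}$ smoothness, and we bound the Hausdorff dimension of the exceptional set. These results follow from a theorem on arbitrary ergodic measures, stated in terms of a two-sided entropy. We also answer a question of the same authors: their Hölder condition on families of measures can be weakened to a Dini condition, but not to their continuity condition (M0).

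## 1. Setting and results

Let $\mathcal A=\{1,\dots,m\}$ with $m\ge2$, and let $\sigma$ be the shift on $\Omega=\mathcal A^{\mathbb N}$. Let $U\subset\mathbb R^d$ be open, let $\mathcal I$ be a compact interval, and let $f_a^\lambda:\mathcal I\to\mathcal I$ for $a\in\mathcal A$, $\lambda\in U$. Write
$$f_u^\lambda=f_{u_1}^\lambda\circ\dots\circ f_{u_n}^\lambda,\qquad \Pi^\lambda\omega=\lim_n f^\lambda_{\omega|n}(x).$$
We make two assumptions, with $0<\delta\le1$.

**(A)** Each map $(\lambda,x)\mapsto f_a^\lambda(x)$ is $C^1$, its first derivatives are $\delta$-Hölder on compact subsets of $U\times\mathcal I$, and $0<\gamma_1\le|(f_a^\lambda)'(x)|\le\gamma_2<1$.

**(T)** There is $\eta>0$ such that, whenever $\omega_1\ne\tau_1$,
$$|\Pi^\lambda\omega-\Pi^\lambda\tau|<\eta\implies|\nabla_\lambda(\Pi^\lambda\omega-\Pi^\lambda\tau)|\ge\eta .$$

An *ergodic measure* is a shift-invariant ergodic probability measure $\mu$ on $\Omega$. Its entropy is $h(\mu)$ and its Lyapunov exponent is
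$$\chi(\mu,\lambda)=-\int\log|(f^\lambda_{\omega_1})'(\Pi^\lambda\sigma\omega)|\,d\mu(\omega).$$

### 1.1. Previous results

For a fixed ergodic $\mu$, Simon, Solomyak and Urbański [4] proved that $\Pi^\lambda_*\mu$ is absolutely continuous for almost every $\lambda$ with $h>\chi$. Peres and Schlag [5] bounded the dimension of the exceptional set for a fixed measure, in terms of its correlation dimension.

Bárány, Simon, Solomyak and Śpiewak [1, Theorems 1.1 and 3.3] allowed the measure to depend on $\lambda$. They assume $C^{2+\delta}$ smoothness, which in their formulation implies (A). Their measures $\mu_\lambda$ are Gibbs measures of uniformly Hölder potentials depending Hölder continuously on $\lambda$. They obtain absolute continuity for almost every $\lambda$ with $h>\chi$. The extension to $d>1$ is in [2]. The null set depends on the family $(\mu_\lambda)$.

Bárány, Simon and Śpiewak [3] found one null set that works for all ergodic measures, but for the *dimension* formula $\dim\Pi_*^\lambda\mu=\min\{1,h/\chi\}$. Jordan and Rapaport [6] had proved this formula for exponentially separated self-similar systems.

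For absolute continuity, exceptional sets independent of the measure are known for Bernoulli measures on homogeneous self-similar systems [7, 8]. The non-homogeneous result [9] fixes the weights. The recent papers [10, 11] treat a different problem, that of convolutions and linear projections of given fractal measures.

### 1.2. New results

Let $(X_i)_{i\in\mathbb Z}$ be the stationary process determined by $\mu$. We write $H$ for Shannon entropy and $I$ for mutual information. Put
$$H_n^\pm=H\big(X_1,\dots,X_n\mid X_i,\ i\notin[1,n]\big).$$
The chain rule shows that this sequence is superadditive. Define the **two-sided entropy**
$$h^\pm(\mu)=\lim_n H_n^\pm/n=\sup_n H_n^\pm/n\le h(\mu).$$
The first term $H_1^\pm$ is the erasure entropy of [12].

**Theorem A.** *Assume (A) and (T). For $1\le s\le1+\delta$, let $E_s$ be the set of $\lambda\in U$ for which there exists an ergodic $\mu$ such that*
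$$h^\pm(\mu)>s\,\chi(\mu,\lambda)\quad\text{and}\quad \Pi^\lambda_*\mu\text{ is not absolutely continuous}.$$
*Then $E_1$ has Lebesgue measure zero, and $\dim_H E_s\le d+1-s$.*

The *excess entropy* of $\mu$ is $I(X_{\le0};X_{>0})$. Since
$$H_n^\pm=nh-I(X_1,\dots,X_n;X_{>n}\mid X_{\le0})\ge nh-I(X_{\le n};X_{>n}),$$
finite excess entropy implies $h^\pm=h$. This gives the following.

**Corollary B.** *Assume (A) and (T). For almost every $\lambda\in U$, every ergodic $\mu$ with finite excess entropy and $h(\mu)>\chi(\mu,\lambda)$ has absolutely continuous projection. For $1<s\le1+\delta$, the parameters at which this fails for some such $\mu$ with $h/\chi>s$ form a set of Hausdorff dimension at most $d+1-s$.*

The corollary covers the following ergodic measures.

* Those with $\mu[uv]\le C\mu[u]\mu[v]$, whose excess entropy is at most $\log C$. They include hidden Markov measures and all Gibbs measures in the sense of [1], for any continuous potential.
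* All $g$-measures with $g>0$ and $\sum_n(\operatorname{var}_n g)^2<\infty$. Their excess entropy is $\sum_{n\ge0}I(X_{-n};X_{>0}\mid X_{-n+1},\dots,X_0)$, and the $n$-th term is $O((\operatorname{var}_n g)^2)$.

Thus the main theorem of [1] holds with no assumption at all on the dependence of $\mu_\lambda$ on $\lambda$, without Hölder continuity of the potentials, and with one derivative less.

Next consider families of arbitrary ergodic measures. Condition (M) of [1] is
$$\mu_\lambda[u]\le e^{\varpi(|\lambda-\lambda'|)|u|}\mu_{\lambda'}[u]\qquad\text{for all }u,\lambda,\lambda',\tag{1}$$
with $\varpi(t)=ct^\theta$. Under (M) alone, [1, Theorem 3.2] gives absolute continuity where the correlation dimension exceeds $1$, which is in general more restrictive than $h>\chi$.

The weaker condition **(M0)** says that for every $\lambda_0$ and $\varepsilon>0$ there is $C$ such that, for all $\lambda$ near $\lambda_0$ and all words $u$,
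$$C^{-1}e^{-\varepsilon|u|}\mu_{\lambda_0}[u]\le\mu_\lambda[u]\le Ce^{\varepsilon|u|}\mu_{\lambda_0}[u].$$
Section 11 of [1] asks whether a condition weaker than (M) gives almost sure absolute continuity in the region $h>\chi$, and in particular whether (M0) does. The answers are yes and no, respectively.

**Theorem C.** *Assume (A) and (T). Let $(\mu_\lambda)$ be ergodic measures satisfying (1), where $\varpi\ge0$ is nondecreasing and $\int_0^1\varpi(t)\,dt/t<\infty$. Then $\Pi^\lambda_*\mu_\lambda$ is absolutely continuous for almost every $\lambda$ with $h(\mu_\lambda)>\chi(\mu_\lambda,\lambda)$.*

**Theorem D.** *Let $f^\lambda_\pm(x)=\lambda(x\pm1)$, let $[\lambda_-,\lambda_+]\subset(1/2,1)$, and let $\varepsilon_0>0$. There are ergodic measures $\mu_\lambda$, $\lambda\in[\lambda_-,\lambda_+]$, satisfying (M0), with $h(\mu_\lambda)$ continuous and greater than $\log2-\varepsilon_0$, such that $\Pi^\lambda_*\mu_\lambda$ is singular for every $\lambda$.*

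This last system satisfies (A) and (T) on $(1/2,0.6)$ by [13], and $\chi=\log(1/\lambda)<\log2$. So Theorem D also shows that $h^\pm$ cannot be replaced by $h$ in Theorem A, in contrast with the dimension theorem of [3].

We make no claim about Sobolev regularity of the densities. We also do not improve the zero-dimensional exceptional sets obtained in the special setting of [7, 8].

### 1.3. Method

For one fixed signed measure, transversality gives a power saving in the Fourier energy at frequency $R$. This is the mechanism of Peres and Schlag [5]. The saving allows a union bound over $R^\varepsilon$ signed measures, and so controls their linear span.

The main work is to approximate $\mu$, at all scales at once, by mixtures of measures in such spans. We do this using square roots of conditional probabilities. The tools are borrowed from quantum information theory: monotonicity of relative entropy [14], relative entropy of coherence [15], and typical subspaces [16]. As in [3], we also use an idea from universal coding.

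## 2. The Fourier estimate

Fix an open ball $J$ with $\overline J\subset U$, and fix $1<s\le1+\delta$. Constants in this section may depend on $J$ and on the system. Put
$$r(u)=\inf\{|(f_u^\lambda)'(x)|:\lambda\in J,\ x\in\mathcal I\}.$$
Then $r(uv)\ge r(u)r(v)$ and $\gamma_1^{|u|}\le r(u)\le\gamma_2^{|u|}$.

The chain rule gives $|f_v^\lambda(x)-f_v^{\lambda'}(x')|\le C|\lambda-\lambda'|+\gamma_2^{|v|}|x-x'|$. Summing over the factors of $(f_u^\lambda)'$, we obtain
$$\left|\log\frac{(f_u^\lambda)'(x)}{(f_u^{\lambda'})'(x')}\right|\le C\big(|u||\lambda-\lambda'|^\delta+|x-x'|^\delta\big).\tag{2}$$
The constant here does not increase when $J$ shrinks. The gradients of the finite compositions converge uniformly to
$$\nabla_\lambda\Pi^\lambda\omega=\sum_{n\ge0}(f^\lambda_{\omega|n})'(\Pi^\lambda\sigma^n\omega)\,(\nabla_\lambda f^\lambda_{\omega_{n+1}})(\Pi^\lambda\sigma^{n+1}\omega).$$
By (2), the $n$-th term has $C^\delta$ norm $O((n+1)\gamma_2^n)$. Hence the maps $\lambda\mapsto\Pi^\lambda\omega$ are uniformly bounded in $C^{1+\delta}(J)$.

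**Lemma 1.** *Let $K$ be a Schwartz function with $\int K=0$, and let $a\in C^\delta$ have compact support in $J$. If $\omega\neq\tau$ have longest common prefix $u$, then for $R>0$,*
$$\left|\int a(\lambda)K\big(R(\Pi^\lambda\omega-\Pi^\lambda\tau)\big)\,d\lambda\right|\le C\|a\|_{C^\delta}(|u|+1)(Rr(u))^{-s}.$$

*Proof.* Put $n=|u|$ and $D=Rr(u)$, and normalise $\|a\|_{C^\delta}=1$. The bound is trivial if $D\le1$, so we may assume $D>1$ and $s=1+\delta$. Write $\Pi^\lambda\omega-\Pi^\lambda\tau=A(\lambda)G(\lambda)$, where
$$G=\Pi^\lambda\sigma^n\omega-\Pi^\lambda\sigma^n\tau,\qquad A=\int_0^1(f_u^\lambda)'(\Pi^\lambda\sigma^n\tau+tG)\,dt.$$
The function $A$ has constant sign and $|A|\ge r(u)$. By (2),
$$|\log(A(\lambda)/A(\lambda'))|\le C(n+1)|\lambda-\lambda'|^\delta.$$

Use a partition of unity independent of $\omega,\tau$. We may then assume that $a$ has compact support in $B\cap J$, where the open ball $B$ is so small that $\nabla G$ varies by at most $\eta/2$ on $B\cap J$. If $|G|\ge\eta$ throughout this set, the integral is $O(D^{-2})$. Otherwise (T) gives a unit vector $e$ with $\partial_eG\ge\eta/2$ on $B\cap J$.

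By Fubini's theorem it suffices to treat one segment of $B\cap J$ parallel to $e$. Substituting $z=G(\lambda)$ turns the integral into $\int b(z)K(RA(z)z)\,dz$. Here $b=a/\partial_eG$, extended by zero, has bounded $C^\delta(\mathbb R)$ norm.

If $G$ has no zero on the segment, then $b(0)=0$, and the integrand is $O(|z|^\delta(1+D|z|)^{-3})$. If $G$ has a zero, subtract $b(0)K(RA(0)z)$, whose integral vanishes. What remains is
$$b(z)\big[K(RA(z)z)-K(RA(0)z)\big]+(b(z)-b(0))K(RA(0)z).$$
By the mean value theorem in $\log|A|$ and the rapid decay of $K(x)$ and $xK'(x)$, this is $O((n+1)|z|^\delta(1+D|z|)^{-3})$. In both cases, integration gives $O((n+1)D^{-1-\delta})$. ∎

For $w:\mathcal A^n\to\mathbb R$, put
$$\nu_w^\lambda=\sum_x w(x)\,\delta_{\Pi^\lambda(x1^\infty)},\qquad \mathcal E_R(w,\lambda)=\int_{R\le|\xi|\le2R}|\widehat{\nu_w^\lambda}(\xi)|^2\,d\xi,$$
where $\hat\nu(\xi)=\int e^{i\xi x}d\nu(x)$. Call $w$ **$\Lambda$-admissible** if $\sum_x|w(x)|\le1$ and
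$$\sum_{x\text{ begins with }u}|w(x)|\le\Lambda r(u)^s\qquad(|u|\le n).$$

**Lemma 2.** *Let $d-1<t\le d$. Let $\theta$ be a finite measure with compact support in $J$ and $\theta(B(\lambda,\rho))\le C\rho^t$ for all balls. If $w:\mathcal A^n\to\mathbb R$ is $\Lambda$-admissible and $1\le R\le\gamma_2^{-n}$, then*
$$\int\mathcal E_R(w,\lambda)\,d\theta(\lambda)\le C_\theta\,\Lambda(n+1)^2R^{d+1-s-t}.$$

*Proof.* Choose a smooth even $\kappa\ge0$, supported in $1/2\le|\xi|\le4$ and equal to $1$ on $1\le|\xi|\le2$. Then $K=\hat\kappa$ has integral zero. Define
$$F(\lambda)=\int\kappa(\xi/R)|\widehat{\nu_w^\lambda}(\xi)|^2d\xi,\qquad F^*(\lambda)=\int\kappa(\xi/R)\,\xi^{-2}|\nabla_\lambda\widehat{\nu_w^\lambda}(\xi)|^2d\xi.$$
Then $\mathcal E_R\le F$ and $|\nabla F|\le4R(F+F^*)$. With $p_x=\Pi^\lambda(x1^\infty)$, we have
$$F=R\sum_{x,x'}w(x)w(x')K(R(p_x-p_{x'})).$$
The formula for $F^*$ is the same with the extra factor $\langle\nabla p_x,\nabla p_{x'}\rangle$, which is bounded in $C^\delta(J)$.

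Take $\zeta\in C_c^\infty(J)$ equal to $1$ on $\operatorname{supp}\theta$. Apply Lemma 1 to each pair $x\ne x'$. Its bound also holds for $x=x'$ with $u=x$, because $Rr(x)\le1$. Grouping pairs by their common prefix, we find that the Lebesgue integrals of $\zeta^2F$, $|\nabla\zeta|^2F$ and $\zeta^2F^*$ are at most
$$C(n+1)R^{1-s}\sum_{|u|\le n}r(u)^{-s}\Big(\sum_{x\text{ begins with }u}|w(x)|\Big)^2\le C\Lambda(n+1)^2R^{1-s}=:B.$$
So $g=\zeta^2F$ satisfies $\int g\le B$ and $\int|\nabla g|\le CRB$.

Integrating $\nabla g$ along rays from $\lambda$ gives
$$g(\lambda)\le C\int_{B(\lambda,1/R)}\Big(R^dg(\lambda')+\frac{|\nabla g(\lambda')|}{|\lambda-\lambda'|^{d-1}}\Big)\,d\lambda'.$$
Since $t>d-1$, we have $\int_{B(\lambda',1/R)}|\lambda-\lambda'|^{1-d}d\theta(\lambda)\le CR^{d-1-t}$. Fubini's theorem now gives $\int g\,d\theta\le CR^{d-t}B$. ∎

## 3. A low-rank approximation for ergodic processes

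A *density matrix* is a real positive semidefinite matrix $\rho$ of trace $1$. Its von Neumann entropy $S(\rho)$ is the Shannon entropy of its eigenvalues. A *pinching* $\Delta$ replaces by zero all entries outside the diagonal blocks of a fixed partition of the index set.

We use Lindblad's theorem [14] in the following form: the relative entropy $D(\rho\|\rho')=\operatorname{tr}\rho(\log\rho-\log\rho')\ge0$ does not increase when the same pinching is applied to both arguments. Also, $D(\rho\|\Delta\rho)=S(\Delta\rho)-S(\rho)$, because $\log\Delta\rho$ is block diagonal.

**Lemma 3.** *Let $\rho$ be a density matrix indexed by a finite product $B_0\times\dots\times B_p$. Let $V=(V_0,\dots,V_p)$ have the diagonal of $\rho$ as its law, and put $W_i=(V_l)_{l\ne i}$. Let $\rho^{i,w}$ be the principal submatrix on $\{W_i=w\}$, normalised to have trace $1$. Then*
$$S(\rho)\le H(V)-\sum_{i=1}^p\big[H(V_i\mid W_i)-\mathbb E\,S(\rho^{i,W_i})\big].$$

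*Proof.* For a set $T$ of coordinates, let $\Delta_T$ delete the entries whose row and column indices differ in some coordinate of $T$. Apply $\Delta_{\ne i}$ to both arguments of $D(\Delta_{<i}\rho\,\|\,\Delta_{\le i}\rho)$. This gives
$$S(\Delta_{\le i}\rho)-S(\Delta_{<i}\rho)\ge H(V)-S(\Delta_{\ne i}\rho)=H(V_i\mid W_i)-\mathbb E\,S(\rho^{i,W_i}).$$
The left sides for $0\le i\le p$ are nonnegative and sum to $H(V)-S(\rho)$. ∎

In the rest of this section, $X=(X_1,\dots,X_k)$ and $Z=(X_i)_{i\notin[1,k]}$.

**Proposition 4.** *Let $\mu$ be ergodic, $0<a<h^\pm(\mu)$ and $\varepsilon>0$. Let $T_k\subset\mathcal A^k$ satisfy $\mathbb P(X\in T_k)\to1$. For all large $k$ there are a finite-valued random variable $Y$, conditionally independent of $Z$ given $X$, and orthogonal projections $P_y$ on $\mathbb R^{\mathcal A^k}$, such that:*

1. *$\operatorname{rank}P_y\le e^{\varepsilon k}$;*
2. *$P_y(x,x)\le e^{-ak}\mathbf 1_{T_k}(x)$ for all $x\in\mathcal A^k$;*
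3. *the random unit vector $v(x)=\mathbb P(X=x\mid Y,Z)^{1/2}$ satisfies $\mathbb E\|v-P_Yv\|^2<\varepsilon^2$.*

*Proof.* Decreasing $\varepsilon$, assume $a+\varepsilon<h^\pm$. Choose a finite subfamily $Z'$ of $Z$ with $H(X\mid Z')\le H_k^\pm+1$. Sample $Y$ from the conditional law of $Z'$ given $X$, conditionally independently of $Z$. Then $(X,Y)$ has the same law as $(X,Z')$, so
$$H(X\mid Y)\le kh^\pm+1.\tag{3}$$

**Step 1: conditioning on $Y$ costs little entropy.** Fix $\ell$. Split $[1,k]$ into $p=\lfloor k/\ell\rfloor$ intervals of length $\ell$ and a remainder. Let $V_i$ be the letters in the $i$-th interval, and let $W_i$ be the other letters of $X$. Put
$$\alpha_i=I(V_i;Z\mid W_i)=H(V_i\mid W_i)-H_\ell^\pm\le\ell\log m.$$
By stationarity and martingale convergence, $\alpha_i\to0$ as the distance of the interval from both ends of $[1,k]$ tends to infinity. Hence $\sum_i(\alpha_i+\sqrt{\alpha_i})=o(k)$ for fixed $\ell$.

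The construction of $Y$ gives
$$\begin{aligned}H(V_i\mid W_i,Y)&=H(V_i\mid W_i,Z')\ge H_\ell^\pm,\\ I(V_i;Z\mid W_i,Y)&\le I(V_i,Y;Z\mid W_i)=\alpha_i.\end{aligned}\tag{4}$$
Therefore $H(X\mid Y,Z)\ge\sum_iH(V_i\mid W_i,Y,Z)\ge pH_\ell^\pm-o(k)$. Since $\ell$ is arbitrary and $H(X\mid Z)\le kh^\pm$,
$$I(X;Y\mid Z)=o(k).\tag{5}$$

**Step 2: small von Neumann entropy.** Put $\rho_y=\mathbb E[vv^{\mathsf T}\mid Y=y]$. Its diagonal is the law of $X$ given $Y=y$. Define
$$v_i=\mathbb P(V_i=\cdot\mid W_i,Y,Z)^{1/2},\qquad\bar v_i=\mathbb P(V_i=\cdot\mid W_i,Y)^{1/2}.$$
The restriction of $v$ to $\{W_i=w\}$ is $\mathbb P(W_i=w\mid Y,Z)^{1/2}$ times the value of $v_i$ at $(w,Y,Z)$. Thus
$$\rho_y^{i,w}=\mathbb E[v_iv_i^{\mathsf T}\mid W_i=w,Y=y].$$

Let $1-\tau_i$ be the largest eigenvalue of $\rho_Y^{i,W_i}$. Test this matrix on $\bar v_i$ and use $\langle v_i,\bar v_i\rangle^2\ge1-\|v_i-\bar v_i\|^2$. For probability vectors $q,q'$ one has $\sum(\sqrt q-\sqrt{q'})^2\le\sum q\log(q/q')$. With (4), this gives
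$$\mathbb E\tau_i\le\mathbb E\|v_i-\bar v_i\|^2\le I(V_i;Z\mid W_i,Y)\le\alpha_i.$$

A probability vector with $m^\ell$ entries, one of which is $1-\tau$, has entropy at most $2\sqrt\tau+\tau\ell\log m$. Hence $\sum_i\mathbb E\,S(\rho_Y^{i,W_i})=o(k)$. Lemma 3, (3) and (4) give
$$\mathbb E\,S(\rho_Y)\le kh^\pm+1-pH_\ell^\pm+o(k).$$
Again $\ell$ is arbitrary, so
$$\mathbb E\,S(\rho_Y)=o(k).\tag{6}$$

**Step 3: the size of the entries of $v$.** Let $g_n$ be minus the logarithm of the conditional probability of the observed $X_0$, given $(X_{<0},X_{>n})$. By reverse martingale convergence, $g_n$ converges almost surely. It also converges in $L^1$, because $\mathbb P(g_n>t)\le me^{-t}$. The chain rule gives
$$-\log\mathbb P(X\mid Z)=\sum_{i=1}^kg_{k-i}\circ\sigma^i.$$
By the mean ergodic theorem, this sum divided by $k$ converges in $L^1$ to a constant. Taking expectations shows that the constant is $h^\pm$.

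The variable $L=\log\big(v(X)^2/\mathbb P(X\mid Z)\big)$ has mean $o(k)$ by (5). Also $\mathbb Ee^{-L}\le1$, so its negative part has mean at most $1$. Therefore
$$-\tfrac1k\log v(X)^2\longrightarrow h^\pm\quad\text{in }L^1.\tag{7}$$

**Step 4: the projections.** Put $v'(x)=v(x)$ if $x\in T_k$ and $v(x)^2\le e^{-(a+\varepsilon)k}$, and $v'(x)=0$ otherwise. By (7),
$$\mathbb E\|v-v'\|^2=\mathbb P\big(X\notin T_k\text{ or }v(X)^2>e^{-(a+\varepsilon)k}\big)\to0.$$
Put $\rho'_y=\mathbb E[v'v'^{\mathsf T}\mid Y=y]$, and let $P_y$ be its spectral projection for the eigenvalues at least $e^{-\varepsilon k}$. Property 1 holds because $\operatorname{tr}\rho'_y\le1$. Property 2 holds because $P_y\le e^{\varepsilon k}\rho_y'$.

Let $Q_y$ be the spectral projection of $\rho_y$ for the eigenvalues at least $e^{-\varepsilon k/2}$. Its rank is at most $e^{\varepsilon k/2}$. By (6),
$$\mathbb E\|v-Q_Yv\|^2\le\frac{2\,\mathbb E\,S(\rho_Y)}{\varepsilon k}\to0,$$
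and hence $\mathbb E\|v'-Q_Yv'\|^2\to0$.

The matrix $A_y=(\mathrm{Id}-P_y)\rho_y'$ satisfies $0\le A_y\le\rho_y'$ and $A_y\le e^{-\varepsilon k}\mathrm{Id}$. Splitting its trace along $Q_y$ and $\mathrm{Id}-Q_y$ gives
$$\mathbb E\|v'-P_Yv'\|^2=\mathbb E\operatorname{tr}A_Y\le e^{-\varepsilon k/2}+\mathbb E\|v'-Q_Yv'\|^2\to0.$$
This proves property 3 for large $k$. ∎

## 4. Proof of Theorem A

Fix $1<s\le1+\delta$ and $0<\varepsilon<1$.

### 4.1. An exceptional set independent of the measure

A *model* consists of:

* a ball $J$ with rational centre and radius and $\overline J\subset U$;
* an integer $k\ge1/\varepsilon$ and a set $\mathcal Y=\{1,\dots,q\}$;
* orthogonal projections $P_y$, $y\in\mathcal Y$, onto subspaces of $\mathbb R^{\mathcal A^k}$ spanned by rational vectors, such that
$$\operatorname{rank}P_y\le e^{\varepsilon k},\qquad P_y(x,x)<r(x)^s\quad(x\in\mathcal A^k).\tag{8}$$

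There are countably many models. Fix one. For each $y$, fix an orthonormal eigenbasis of $P_y$. Call a basis vector *good* if it lies in the range of $P_y$, and *bad* otherwise.

For $\mathbf y\in\mathcal Y^{\mathbb N}$, let $\mathcal B_n(\mathbf y)$ be the set of products $e_1\otimes\dots\otimes e_n$ in which $e_i$ belongs to the basis for $y_i$ and at most $\varepsilon n$ factors are bad. These are orthonormal functions on $\mathcal A^{kn}$, and
$$\#\mathcal B_n(\mathbf y)\le2^ne^{\varepsilon kn}m^{\varepsilon kn}\le(e^2m)^{\varepsilon kn}.\tag{9}$$

For $e,e'\in\mathcal B_n(\mathbf y)$, the pointwise product $ee'$ is $\Lambda$-admissible with
$$\Lambda=\gamma_1^{-sk(2\varepsilon n+1)}.\tag{10}$$
Indeed, each factor satisfies $\sum_x|e_i(x)e_i'(x)|\le1$. If $e_i$ and $e_i'$ are both good, then $|e_i(x)e_i'(x)|\le P_{y_i}(x,x)\le r(x)^s$. For the at most $2\varepsilon n$ other indices, $|e_i(x)e_i'(x)|\le1\le\gamma_1^{-sk}r(x)^s$. Multiply these bounds over the complete $k$-blocks of a prefix $u$ and use the supermultiplicativity of $r$. The incomplete block costs at most $\gamma_1^{-sk}$.

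For $j\ge1$, let $n_j$ be the least integer with $\gamma_2^{kn_j}\le4^{-j}$. Thus $kn_j\le j\log4/\log(1/\gamma_2)+k$. Define
$$Q_j(\lambda,\mathbf y)=\sum_{e,e'\in\mathcal B_{n_j}(\mathbf y)}\mathcal E_{2^j}(ee',\lambda).$$
For $\theta$ and $t$ as in Lemma 2, that lemma, (9) and (10) give
$$\int Q_j(\lambda,\mathbf y)\,d\theta(\lambda)\le C\,2^{(d+1-s-t+C_0\varepsilon)j}.\tag{11}$$
Here $C$ is independent of $j$ and $\mathbf y$, and $C_0$ depends only on $m,\gamma_1,\gamma_2$.

Consider the finite-order Markov measures on $\mathcal Y^{\mathbb N}$ with uniform initial distribution and positive rational transition probabilities. Let $\pi$ be a mixture of these countably many measures, with positive weights. Every ergodic measure $\mathsf P$ on $\mathcal Y^{\mathbb N}$ satisfies
$$\limsup_n\frac1n\log\frac{\mathsf P[\mathbf y|n]}{\pi[\mathbf y|n]}\le0\qquad\mathsf P\text{-almost surely}.\tag{12}$$
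To see this, note that the cross-entropy of $\mathsf P$ relative to one of these Markov measures can be made arbitrarily close to $h(\mathsf P)$. Then apply the Birkhoff and Shannon–McMillan–Breiman theorems.

Define the Borel set
$$N=\Big\{\lambda\in J:\sum_j2^{\varepsilon j}\int Q_j(\lambda,\mathbf y)\,d\pi(\mathbf y)=\infty\Big\}.$$
Suppose $\dim_HN>t>d+1-s+(C_0+1)\varepsilon$. Then $d-1<t<d$, and Frostman's lemma gives a nonzero $\theta$ as in Lemma 2 with compact support in $N$. By (11), the series defining $N$ is $\theta$-integrable, which is a contradiction.

Let $N_\varepsilon$ be the union of the sets $N$ over all models. We have shown that
$$\dim_HN_\varepsilon\le d+1-s+(C_0+1)\varepsilon.\tag{13}$$

If $\lambda\in J\setminus N$, then
$$\Phi(\mathbf y):=\sum_jQ_j(\lambda,\mathbf y)<\infty\quad\text{almost surely, for every stationary law on }\mathcal Y^{\mathbb N}.\tag{14}$$
For an ergodic law $\mathsf P$, put $G_j=\{\mathbf y:\mathsf P[\mathbf y|n_j]\le2^{\varepsilon j}\pi[\mathbf y|n_j]\}$. Since $Q_j$ depends only on $\mathbf y|n_j$, we have $\sum_j\int_{G_j}Q_j\,d\mathsf P<\infty$. By (12), almost every $\mathbf y$ lies in $G_j$ for all large $j$. This proves (14) for ergodic laws, and ergodic decomposition gives the general case.

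### 4.2. Outside the exceptional set

**Claim.** *If $\lambda\in U\setminus N_\varepsilon$ and $\mu$ is ergodic with $h^\pm(\mu)>s\chi(\mu,\lambda)$, then the singular part of $\Pi^\lambda_*\mu$ has mass at most $3\sqrt\varepsilon$.*

**Choosing a model.** Choose $a$ with $s\chi<a<h^\pm$. By (2) and Birkhoff's theorem, for a small enough rational ball $J\ni\lambda$ the sets
$$T_k=\{x\in\mathcal A^k:r(x)^s>e^{-ak}\}$$
have probability tending to $1$. Apply Proposition 4 with a large $k\ge1/\varepsilon$. The resulting projections satisfy (8). The diagonal bound in (8) and property 3 are strict inequalities, so we may perturb the ranges to rational subspaces of the same dimensions. This gives a model.

Cut the process into consecutive $k$-blocks $X^{(i)}$, $i\in\mathbb Z$, with $X^{(1)}=(X_1,\dots,X_k)$. Given the whole process, sample variables $Y_i$ independently, each from the conditional law of $Y$ given $X=X^{(i)}$. The process $(X^{(i)},Y_i)$ is stationary. By (14), $\Phi(\mathbf Y)<\infty$ almost surely, where $\mathbf Y=(Y_i)_{i\ge1}$.

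**One approximation for all scales.** For a finite interval $T\subset\mathbb Z$, let $\psi_T$ be the square root of the conditional law of $(X^{(i)})_{i\in T}$, given all the other blocks and all the $Y_i$. It is a random unit vector in $\bigotimes_{i\in T}\mathbb R^{\mathcal A^k}$. Put $P_y^0=P_y$ and $P_y^1=\mathrm{Id}-P_y$. Define a probability vector on $\{0,1\}^T$ by
$$p_T(\beta)=\mathbb E\,\Big\|\Big(\bigotimes_{i\in T}P_{Y_i}^{\beta_i}\Big)\psi_T\Big\|^2.$$

These distributions are consistent. Let $T'\subset T$ be a subinterval. Summing over the coordinates of $\beta$ in $T\setminus T'$ replaces the corresponding projections by identities. Now slice $\psi_T$ according to the values $x''$ of the blocks in $T\setminus T'$. Each slice is the corresponding value of $\psi_{T'}$, multiplied by the square root of the conditional probability of $x''$. The tower property therefore gives $p_{T'}$.

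The distributions are also translation invariant. They thus define a stationary process $(\beta_i)$ with values in $\{0,1\}$.

The variables $Y_i$ with $i\ne1$ depend only on $Z$ and independent randomness. So $\psi_{\{1\}}$ is the vector $v$ of Proposition 4, and $\mathbb E\beta_1<\varepsilon^2$. The maximal ergodic theorem gives
$$\mathbb P(\beta_1+\dots+\beta_n>\varepsilon n\text{ for some }n\ge1)\le\varepsilon.$$

For $M\ge1$, put
$$\phi_M=\sum_\beta\Big(\bigotimes_{i=1}^MP_{Y_i}^{\beta_i}\Big)\psi_{[1,M]},$$
where the sum is over those $\beta\in\{0,1\}^M$ with $\beta_1+\dots+\beta_n\le\varepsilon n$ for every $n\le M$. By orthogonality, $\|\phi_M\|\le1$ and $\mathbb E\|\psi_{[1,M]}-\phi_M\|^2\le\varepsilon$. Hence
$$\mathbb E\,\|\psi_{[1,M]}^2-\phi_M^2\|_{\ell^1}\le2\sqrt\varepsilon.\tag{15}$$

**The Fourier bound.** Suppose $n_j\le M$. By construction,
$$\phi_M=\sum_{e\in\mathcal B_{n_j}(\mathbf Y)}e\otimes z_e,\qquad\sum_e\|z_e\|^2\le1.$$
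The marginal of $\phi_M^2$ on the first $n_j$ blocks is therefore
$$w=\sum_{e,e'}\langle z_e,z_{e'}\rangle\,ee',\qquad\text{with}\quad\sum_{e,e'}\langle z_e,z_{e'}\rangle^2\le1.$$
By Cauchy–Schwarz, $\mathcal E_{2^j}(w,\lambda)\le Q_j(\lambda,\mathbf Y)$.

Write $\nu_M=\nu^\lambda_{\phi_M^2}$. Passing from $\nu_M$ to $\nu_w^\lambda$ moves each atom by at most $|\mathcal I|4^{-j}$. This changes the Fourier transform by $O(2^{-j})$ on $|\xi|\le2^{j+1}$. Thus
$$\mathcal E_{2^j}(\phi_M^2,\lambda)\le2Q_j(\lambda,\mathbf Y)+C2^{-j}.$$
Summing over $j$, we obtain deterministic numbers $R_M\to\infty$ such that
$$\int_{|\xi|\le R_M}|\hat\nu_M(\xi)|^2d\xi\le C+2\Phi(\mathbf Y).$$

Choose $B$ with $\mathbb P(\Phi(\mathbf Y)>B)\le\varepsilon$. Let $\nu'$ be a weak limit point of the measures $\mathbb E[\mathbf 1_{\Phi(\mathbf Y)\le B}\,\nu_M]$. Jensen's inequality and Fatou's lemma give $\int|\hat\nu'|^2\le C+2B$, so $\nu'$ is absolutely continuous.

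Finally, $\mathbb E\psi_{[1,M]}^2$ is the law of $(X_1,\dots,X_{kM})$, whose projection converges weakly to $\Pi^\lambda_*\mu$. By (15) and the lower semicontinuity of the total variation norm,
$$\|\Pi^\lambda_*\mu-\nu'\|\le2\sqrt\varepsilon+\varepsilon.$$
This proves the Claim.

The Claim gives $E_s\subset\bigcup_{i\ge i_0}N_{1/i}$ for every $i_0\ge2$. By (13), $\dim_HE_s\le d+1-s$. In particular $E_s$ is null for $s>1$, and $E_1$ is a countable union of such sets. ∎

## 5. Proof of Theorem C

Fix a rational ball $J$ with $\overline J\subset U$, a rational $s\in(1,1+\delta)$, and an integer $\Lambda\ge1$. Let $\Gamma_n$ be the set of words of length $n$ all of whose prefixes $u$ satisfy
$$\sup_{\lambda'\in J}\mu_{\lambda'}[u]\le\Lambda r(u)^s.$$
Put $\Gamma=\{\omega:\omega|n\in\Gamma_n\text{ for all }n\}$. We first show that $\Pi_*^\lambda(\mu_\lambda|_\Gamma)$ is absolutely continuous for almost every $\lambda\in J$.

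Let $R_i=2^{2^i}$, and let $n_i=O(2^i)$ be the least integer with $\gamma_2^{n_i}\le R_i^{-3}$. For $\lambda'\in J$, the function $w_{i,\lambda'}(x)=\mu_{\lambda'}[x]\mathbf 1_{\Gamma_{n_i}}(x)$ is $\Lambda$-admissible.

Choose a Schwartz function $\varphi$ with $\hat\varphi=1$ on $[-1,1]$ and $\operatorname{supp}\hat\varphi\subset[-2,2]$. Let $\mathsf M_i$ be convolution with $R_i\varphi(R_i\,\cdot)$. Put $\varepsilon=(s-1)/(2d)$, and take an $R_i^{-\varepsilon}$-dense set $D_i\subset J$ with $O(R_i^{\varepsilon d})$ points.

Apply Lemma 2 with $t=d$ at the dyadic frequencies $R_i\le R\le R_i^2$. For compact $J'\subset J$, Plancherel's theorem gives
$$\int_{J'}\sum_{\lambda'\in D_i}\|(\mathsf M_{i+1}-\mathsf M_i)\nu^\lambda_{w_{i,\lambda'}}\|_2^2\,d\lambda\le C4^iR_i^{-(s-1)/2}.$$
The square roots of these bounds are summable. So for almost every $\lambda\in J$,
$$\sum_i\max_{\lambda'\in D_i}\|(\mathsf M_{i+1}-\mathsf M_i)\nu^\lambda_{w_{i,\lambda'}}\|_2<\infty.$$

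Fix such a $\lambda$ and put $\nu_i=\nu^\lambda_{w_{i,\lambda}}$. If $\lambda'\in D_i$ is nearest to $\lambda$, then (1) gives
$$\|w_{i,\lambda}-w_{i,\lambda'}\|_{\ell^1}\le2n_i\varpi(R_i^{-\varepsilon}).$$
This is summable by the Dini condition. The operators $\mathsf M_i$ are uniformly bounded from measures to $L^1$, so $\sum_i(\mathsf M_{i+1}-\mathsf M_i)\nu_i$ converges in $L^1+L^2$.

The measure $\nu_{i+1}$ is obtained from $\nu_i$ by deleting some mass and moving the rest by $O(R_i^{-3})$. Therefore
$$\|\mathsf M_{i+1}(\nu_{i+1}-\nu_i)\|_1\le C\big(\nu_i(\mathbb R)-\nu_{i+1}(\mathbb R)\big)+CR_i^{-1},$$
which is also summable. Hence $\mathsf M_i\nu_i$ converges in $L^1+L^2$. Its limit as a distribution is $\Pi^\lambda_*(\mu_\lambda|_\Gamma)$, which is thus absolutely continuous.

Now discard the null sets for the countably many triples $(J,s,\Lambda)$. Let $\lambda$ be a remaining parameter with $h>\chi$, and choose $s$ with $h>s\chi$. Note that $\varpi(0+)=0$. If $J\ni\lambda$ is small enough, then (1), (2) and the Birkhoff and Shannon–McMillan–Breiman theorems give
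$$\sup_n\sup_{\lambda'\in J}\frac{\mu_{\lambda'}[\omega|n]}{r(\omega|n)^s}<\infty\quad\text{for }\mu_\lambda\text{-almost every }\omega.$$
Thus $\mu_\lambda(\Gamma)\to1$ as $\Lambda\to\infty$, and $\Pi^\lambda_*\mu_\lambda$ is absolutely continuous. ∎

## 6. Proof of Theorem D

Here $\mathcal A=\{\pm1\}$ and $\Pi^\lambda\omega=\sum_{n\ge1}\omega_n\lambda^n$. Write $\|x\|$ for the distance from $x$ to $\mathbb Z$.

We insert sparse check digits into a sequence of fair coin tosses. They force many multiples of $\Pi^\lambda\omega$ to lie near integers. The construction is in the spirit of the tower argument of Avila and Bochi [17].

**Rules.** Fix $L$ with $2\lambda_+^{L+1}/(1-\lambda_+)<1/100$. A *rule of memory $N\ge0$* is a map $F:\mathcal A^N\to\mathcal A^L$. Call it *$(\lambda,H)$-valid* if there is $c\in[1,2]$ such that, for all $x\in\mathcal A^N$,
$$\sum_{l=N}^{N+H}\|c\lambda^{-l}\|<\frac1{100},\qquad\Big\|c\sum_{l=0}^{N-1}\lambda^{-l}x_l+c\sum_{l=1}^L\lambda^lF(x)_l\Big\|<\frac1{100}.\tag{16}$$
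Validity is an open condition on $\lambda$.

A valid rule exists for every $\lambda$ and $H$. Dirichlet's theorem gives an integer $q\ge1$ with $\sum_{l=0}^H\|q\lambda^{-l}\|<1/100$. Writing $q=c\lambda^{-N}$ with $c\in[1,2]$ and $N\ge0$ gives the first inequality. Since $\lambda>1/2$, every point of $[-1,1]$ has an expansion $\sum_{l\ge1}\pm\lambda^l$. Truncating a suitable expansion after $L$ terms defines $F(x)$ and gives the second inequality.

Let $G_1>L$ be a large power of $2$. Given $G_j$, put $K_j=2^jG_j$ and $H_j=K_jG_j$. We choose a finite set $\mathcal R_j$ of rules, containing all $2^L$ rules of memory $0$. We also choose strictly positive probability vectors $p_j^\lambda$ on $\mathcal R_j$, continuous in $\lambda$, such that:

* each rule of memory $0$ has probability at least $2^{-L-1}$;
* for each $\lambda$, some $(\lambda,H_j)$-valid rule has probability at least $1/5$.

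To do this, cover $[\lambda_-,\lambda_+]$ by finitely many intervals, on each of which one rule is valid. Take a subordinate continuous partition of unity with at most two nonzero terms at each point. Distribute mass $2/5$ according to this partition, mass $1/2$ uniformly over the rules of memory $0$, and mass $1/10$ uniformly over $\mathcal R_j$.

Let $N_j$ be the largest memory in $\mathcal R_j$. Choose a power of two $G_{j+1}\ge2^j(N_j+H_j+2L)$.

**The process.** Take the following independent random objects:

* a Haar-distributed $2$-adic integer $t$;
* fair signs $X_i^0$, for $i\in\mathbb Z$;
* rules $F_{i,j}$ with law $p_j^\lambda$, for $i\in\mathbb Z$ and $j\ge1$.

Call $i$ a *$j$-site* if $G_j$ divides $t+i$. Its *slot* is the integer interval $(i,i+L]$, and $(i,i+G_j]$ is a *$j$-cell*.

Obtain $X^j$ from $X^{j-1}$ as follows. Within each $(j+1)$-cell, visit the slots of $j$-sites from left to right. At the slot of $i$, let $N$ be the memory of $F_{i,j}$. If $(i-N,i]$ lies in that cell, overwrite the slot with the value of $F_{i,j}$ on the current letters at $i,i-1,\dots,i-N+1$. Otherwise do nothing. Rules of memory $0$ are always applied.

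Almost surely $t\notin\mathbb Z$, and then each position is overwritten only finitely often. So $X=\lim_jX^j$ exists. It is a factor of the product of the odometer $t\mapsto t+1$ and a Bernoulli shift, so it is stationary and ergodic. Let $\mu_\lambda$ be the law of $(X_i)_{i\ge1}$. The parameter $\lambda$ enters only through the laws $p_j^\lambda$.

**Entropy.** By Fano's inequality, the entropies of two jointly stationary binary processes differ by at most the binary entropy of their disagreement probability. Since $\mathbb P(X_0\ne X_0^0)\le L/G_1$, a large $G_1$ gives $h(\mu_\lambda)>\log2-\varepsilon_0$.

For two parameters $\lambda,\lambda'$, use the same $t$ and $X^0$, and couple the rules optimally and independently. For every $j$, the disagreement probability is at most
$$L/G_{j+1}+G_{j+1}\sum_{j'\le j}\|p_{j'}^\lambda-p_{j'}^{\lambda'}\|_{\ell^1}.$$
Hence $h(\mu_\lambda)$ is continuous.

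**Condition (M0).** Fix $j$ and $u\in\mathcal A^n$, and condition on $t$. Let $\mathcal D$ be the union of the slots of the $(j+1)$-sites. Outside $\mathcal D$ we have $X=X^j$. Let $A$ be the event that $X^j_i=u_i$ for all $i\in[1,n]\setminus\mathcal D$.

At most $n/G_{j+1}+2$ slots of $\mathcal D$ meet $[1,n]$. For each of them, the rule at the highest level of its site equals any prescribed rule of memory $0$ with probability at least $2^{-L-1}$. These rules are independent of each other and of $X^j$. Therefore
$$2^{-(L+1)(n/G_{j+1}+2)}\,\mathbb P_\lambda(A\mid t)\le\mathbb P_\lambda(X_1\dots X_n=u\mid t)\le\mathbb P_\lambda(A\mid t).$$

The event $A$ depends on $X^0$ and on at most $j(n+2G_{j+1})$ rules, all of level at most $j$. Given $\varepsilon$ and $\lambda_0$, first choose $j$ with $(L+1)\log2/G_{j+1}<\varepsilon/2$. Then take $\lambda$ so close to $\lambda_0$ that
$$|\log(p^\lambda_{j'}(F)/p^{\lambda_0}_{j'}(F))|<\varepsilon/(2j)\qquad(j'\le j,\ F\in\mathcal R_{j'}).$$
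The probabilities $\mathbb P_\lambda(A\mid t)$ and $\mathbb P_{\lambda_0}(A\mid t)$ now differ by a factor of at most $e^{\varepsilon(n+2G_{j+1})/2}$. Integrating over $t$ gives (M0).

**Singularity.** Fix $\lambda$ and $j$. Let $F$ be a $(\lambda,H_j)$-valid rule of probability at least $1/5$, with memory $N$ and constant $c$.

With probability at least $1-2^{-j}$, there is no $(j+1)$-site in $(-L,N+H_j+L)$. In that case $[1,N+H_j+L]$ lies in one $(j+1)$-cell, and $X=X^j$ there. The interval $[N,N+H_j)$ contains $K_j$ $j$-sites. By Chebyshev's inequality, with probability $1-O(1/K_j)$ at least $K_j/6$ of them have $F_{i,j}=F$.

When both events occur, each such site $i$ satisfies
$$c\lambda^{-i}\Pi^\lambda X=c\sum_{l=N}^{i-1}\lambda^{-l}X_{i-l}+\Big(c\sum_{l=0}^{N-1}\lambda^{-l}X_{i-l}+c\sum_{l=1}^L\lambda^lX_{i+l}\Big)+c\sum_{l>L}\lambda^lX_{i+l}.$$
By (16) and the choice of $L$, each of the three terms is within $1/100$ of an integer.

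Choose a $1$-periodic Lipschitz function $0\le\varphi\le1$ that equals $1$ when $\|x\|\le3/100$ and has mean at most $1/10$. Let $B_j$ be the set of $x\in\mathcal I$ such that, for some residue $b$ modulo $G_j$,
$$\sum_{\substack{N\le i<N+H_j\\ i\equiv b}}\varphi(c\lambda^{-i}x)\ge K_j/6.$$
We have shown that $\Pi_*^\lambda\mu_\lambda(B_j)\ge1-O(2^{-j})$.

Let $\varphi_0$ be $\varphi$ minus its mean. It has a bounded primitive, so integration by parts gives
$$\Big|\int_{\mathcal I}\varphi_0(\xi x)\varphi_0(\xi'x)\,dx\Big|\le C\xi/\xi'\qquad(1\le\xi\le\xi').$$
For each residue, the corresponding sum of $\varphi_0$ therefore has squared $L^2(\mathcal I)$ norm $O(K_j)$. Chebyshev's inequality gives
$$\operatorname{Leb}(B_j)=O(G_j/K_j)=O(2^{-j}).$$
Thus $\limsup_jB_j$ is a Lebesgue null set of full $\Pi^\lambda_*\mu_\lambda$ measure. ∎
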